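# Del Pezzo surfaces of rank one and height at most two: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Palka and Pełka, of normal del Pezzo surfaces of rank one and height at most 2, in any characteristic. Isomorphism classes are counted by a group action on jets, which in the hardest cases is the usual change of variables in a Weierstrass equation. We show by examples that the original statement needs two corrections: its lists omit some singularity types, and its uniqueness assertion must take the Picard lattice into account.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic $p\ge 0$. Let $\bar X$ be a del Pezzo surface, that is, a normal projective surface with $-K_{\bar X}$ ample. Let $\pi\colon X\to\bar X$ be its minimal resolution, with reduced exceptional divisor $D$. The *rank* of $\bar X$ is $\rho(X)-\#D$. Its *height* is the least value of $F\cdot D$, where $F$ is a fiber of a $\mathbb P^1$-fibration of $X$.

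Log terminal del Pezzo surfaces of rank one were studied by Keel–McKernan [KM] and Lacini [La]. Palka and Pełka proposed to classify all del Pezzo surfaces of rank one by height, and treated heights 1 and 2 in [PP, Theorem A]. That theorem is the subject of this article.

### 1.1. The main result

**Definition 1.1** (Swaps, [PP]). Fix a $\mathbb P^1$-fibration. Let $A$ be a vertical $(-1)$-curve meeting $D$ normally, with $A\cdot D\le2$. Suppose that $A$ meets exactly one $(-2)$-curve $C\subseteq D$, and that $C$ is vertical. An *elementary vertical swap* contracts $A$ and removes $C$ from the boundary. A *vertical swap* is a sequence of these. A pair which admits none is *vertically primitive*.

**Definition 1.2** (Types). The *singularity type* of $\bar X$ is the weighted graph of $D$. If $X$ is rational, the *lattice type* $\Lambda$ of $\bar X$ is the lattice $\operatorname{Pic}X$ together with $K_X$ and the set of classes of components of $D$, up to isometry. We write $\mathcal P(\Lambda)$ for the set of isomorphism classes of del Pezzo surfaces of lattice type $\Lambda$. It *has $\delta$ moduli* if it is parametrized, finite-to-one, by a variety of dimension $\delta$.

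Lattice types are the customary notion for weak del Pezzo surfaces, cf. [De]. In rank one, $K_X$ and the components of $D$ form a $\mathbb Q$-basis, and $K_X^2=9-\#D$. So the singularity type determines $\Lambda\otimes\mathbb Q$, and $\Lambda$ adds only the choice of one of finitely many unimodular overlattices.

**Theorem A.** *Let $\bar X$ be a del Pezzo surface of rank one and height at most 2.*

**(1)** *The pair $(X,D)$ is log smooth and swaps vertically to a vertically primitive pair $(Y,D_Y)$ from Table 1. If the height is 2, then $Y$ is the minimal resolution of a del Pezzo surface which is canonical or, if $p=2$, of type $2\nu \mathrm A_1+[2\nu-4]$.*

**(2)** *Assume that the singularities of $\bar X$ are rational and log canonical. Then its lattice type $\Lambda$ determines $\bar X$ up to isomorphism, except in the cases of Tables 4 and 5, which give $\#\mathcal P(\Lambda)$ or the number of moduli. For the exceptions of height 2, one can take $D_Y$ of type $3\mathrm A_2$, $2\mathrm D_4$ or $2\nu \mathrm A_1+[2\nu-4]$.*

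**(3)** *One of the following holds.*

- **(a)** *The height is 1. If $\bar X$ is log canonical, it is an elliptic cone or its singularity type is in row 0 of Table 2.*
- **(b)** *The height is 2, and for some fibration the horizontal part $D_{\rm hor}$ consists of two sections. One can take $D_Y$ of type $3\mathrm A_2$, $\mathrm A_1+2\mathrm A_3$, $\mathrm A_1+\mathrm A_2+\mathrm A_5$, $2\mathrm A_4$ or $2\mathrm D_4$. If $\bar X$ is log canonical, its singularity type is in rows 1–9.*
- **(c)** *The height is 2, there is no such fibration, and one of the following holds.*
  - **(i)** *$D_Y$ is of type $\mathrm A_3+\mathrm D_5$ or $2\mathrm A_1+2\mathrm A_3$, and $\bar X$ is log terminal with singularity type in row 10.*
  - **(ii)** *We have $p=2$ and $D_Y$ is of type $2\nu \mathrm A_1+[2\nu-4]$. If $\bar X$ is log canonical, its singularity type is in row 11.*

### 1.2. Relation to the original statement and proof

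Part (1) and the trichotomy in (3) are as in [PP]. The remaining assertions of [PP, Theorem A] are false as printed, so we prove corrected ones.

- In [PP], part (2) is stated with the singularity type in place of the lattice type. Example 5.1 gives infinitely many toric counterexamples. The original assertion follows from ours for every singularity type with a single lattice type, in particular for one which occurs only once in Table 2. We do not enumerate the singularity types with several lattice types.
- Table 2 contains types missing from [PP], see Example 5.2.

We do not treat the refinements concerning families and deformations in [PP, Propositions C, D].

The primitive models, the division into three cases, and the outline of Lemmas 4.1 and 4.4 are taken from [PP], but no result of that article is used. The proof is shorter for four reasons.

1. One inequality (Lemma 2.1) replaces the appeal to the classification of open del Pezzo surfaces.
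2. One description of the blowups over a $(-1)$-curve (Lemma 2.3) yields all the lists.
3. One group action on jets (Section 3.2) replaces the separate study of fourteen configurations in [PP, §4].
4. Riemann–Roch (Lemma 2.5) replaces the comparison of the lists with one another.

Encoding blowups by the coefficients of an equation is the idea of Mac Lane's key polynomials, used by Mondal [Mo] for compactifications of $\mathbb C^2$. Weierstrass-type equations were used for canonical del Pezzo surfaces in [KN]. Lemma 2.5 is in the spirit of Friedman's results on anticanonical pairs [Fr].

## 2. Preliminaries

### 2.1. Chains and trees

We write $[a_1,\dots,a_j]$ for a chain of smooth rational curves with self-intersection numbers $-a_i$. It is *admissible* if all $a_i\ge2$; the empty chain is admissible. For a chain $W$, let $W^\top$ be the reversed chain and $d(W)$ the determinant of minus its intersection matrix. The symbol $(2)_j$ stands for $j$ entries equal to 2, and $\mathrm A_j=[(2)_j]$.

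If $W=[a,P]$ with $a\ge1$ and $P$ admissible, there is a unique admissible chain $W^*$ such that $[W,1,W^*]$ contracts to a $0$-curve. For $a\geq 2$ see [Fu, §§3–4]; for $a=1$ contract the first curve, noting that $[1]^*=\emptyset$. If $W$ is admissible, then $d(W^*)=d(W)$, and we put $W^\vee=(W^*)^\top=(W^\top)^*$. We set $\emptyset^*=\emptyset$.

It follows that repeatedly blowing up a node of the chain lying on the $(-1)$-curve turns

$$[2,1,2]\ \text{ into }\ [U,1,U^*],\qquad [1,W^*]\ \text{ into }\ [P,1,[W,P]^*],\tag{1}$$

where $U\neq\emptyset$ and $P$ are admissible.

We use the following notation for trees.

- $\langle m;V_1,\dots,V_j\rangle$ is a $(-m)$-curve with branches $V_i$, each attached at its first vertex. Empty branches are ignored.
- An entry $b_T$ in a chain is a $(-b)$-curve with an additional twig $T$, attached at its first vertex.
- $\mathrm D(W)$ is the chain $W$ with two $(-2)$-curves attached to its last vertex.

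Thus twigs are read outwards, opposite to the convention of [PP].

### 2.2. Log canonical singularities

By [Ko, 3.39–3.40], the exceptional divisor of the minimal resolution of a log canonical singularity is an elliptic curve, a cycle, or one of the following trees of rational curves with weights at least 2:

- a chain;
- a *fork* $\langle b;T_1,T_2,T_3\rangle$ with $\sum 1/d(T_i)\ge1$;
- a *bench*, that is, a central chain with two $(-2)$-curves attached at each end.

These trees are negative definite, except for benches and forks with $\sum1/d(T_i)=1$ all of whose weights are 2. We call the negative definite ones *lc graphs*. They are graphs of rational singularities, so contracting them gives a projective $\mathbb Q$-factorial surface [Ar].

Write $\pi^*K_{\bar X}=K_X+\Delta$. In an lc graph, $\Delta$ has coefficient 1 exactly on the central chain of a bench and on the center of a fork with $\sum 1/d(T_i)=1$. For any negative definite tree $\langle b;T_1,T_2,T_3\rangle$ with admissible twigs, the center has coefficient less than 1 if and only if $\sum1/d(T_i)>1$.

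An admissible chain with $j$ vertices has $d\ge j+1$, with equality only for $\mathrm A_j$. Those with $j\ge2$ and $d\le6$ are $\mathrm A_2,\dots,\mathrm A_5$, $[2,3]$ and $[3,2]$. Hence the branches at a branching vertex $B$ of an lc graph obey three rules.

- **(L0)** If one branch differs from $[2]$, the others are twigs.
- **(L1)** If two branches differ from $[2]$, the graph is a fork whose twigs have determinants $(2,3,j)$ with $3\le j\le6$, or $(2,4,4)$, or $(3,3,3)$.
- **(L2)** If three branches have at least $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$ vertices, then equality holds, the branches are $(-2)$-twigs, and $B^2\le-3$.

### 2.3. $\mathbb P^1$-fibrations

From now on $\bar X$ has rank one, $K=K_X$, and $F$ is a fiber of a $\mathbb P^1$-fibration of $X$. By the Hodge index theorem, $F\cdot D\ge1$.

**Lemma 2.1.**

(a) *Let $\Gamma\ge0$ be a $\mathbb Q$-divisor supported on $D$ such that $(K+\Gamma)\cdot C\ge0$ for every component $C$ of $\Gamma$. Then $\Gamma\le\Delta$ and $\Gamma\cdot F\le\Delta\cdot F<2$.*

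(b) *Every curve $C\not\subseteq D$ has $K\cdot C<0$. So a component of a degenerate fiber lies outside $D$ if and only if it is a $(-1)$-curve.*

(c) *$D$ is an snc forest. If $X$ is rational, all components of $D$ are rational. Otherwise $D_{\rm hor}$ is a single section.*

(d) *Let $\sigma_i$ be the number of $(-1)$-curves in the $i$-th degenerate fiber. Then $\sum(\sigma_i-1)=\#D_{\rm hor}-1$.*

(e) *Let $X$ be rational. Then $\Delta$ has coefficient at least 1 on a component of $D$ with four or more neighbors, and along a path joining two branching components.*

*Proof.* (a) By minimality, $K\cdot C\ge0$ for all $C\subseteq D$. Hence $(\Gamma-\Delta)\cdot C=(K+\Gamma)\cdot C\ge0$ for all such $C$, and negative definiteness gives $\Gamma\le\Delta$. Ampleness gives $0>(K+\Delta)\cdot F=\Delta\cdot F-2$.

(b) We have $(K+\Delta)\cdot C<0$, and $\Delta\ge0$ by (a).

(c) By duality $H^2(\mathcal O_{\bar X})=0$, so $H^1(\mathcal O_X)$ surjects onto $H^0(R^1\pi_*\mathcal O_X)$. If $X$ is rational, the singularities are therefore rational, so $D$ is an snc forest of rational curves [Ar]. Otherwise all horizontal curves have $p_a\ge1$. Then (a) applied to $\Gamma=D_{\rm hor}$ shows that $D_{\rm hor}$ is a section, and $D$ is again an snc forest.

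(d) We have $\#D+1=\rho(X)=2+\sum(\#F_i-1)$, where $F_i$ are the degenerate fibers. Now use (b).

(e) Apply (a) to the component plus half of four of its neighbors, or to the path plus half of two further neighbors at each end. ∎

**Lemma 2.2.** *Blow up a point of a degenerate fiber, other than the node of $[1,1]$. The number of $(-1)$-curves in the fiber is unchanged if the center lies on one of them, and increases otherwise.*

*Consequently, a fiber with a single $(-1)$-curve arises from $[2,1,2]=E_0+E_2+E_1$ by blowups with exceptional curves $E_3,E_4,\dots$, each centered on the current $(-1)$-curve. Its only components of multiplicity 1 are $E_0$ and $E_1$. A curve $E_k$, $k\geq 2$, has multiplicity 2 exactly when none of $E_3,\dots,E_k$ comes from a node of the fiber.*

*Proof.* Two vertical $(-1)$-curves meet only in a fiber $[1,1]$. This gives the first claim, and hence the second. The multiplicity of a new curve is the sum of the multiplicities of the components through the center, which gives the rest. ∎

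### 2.4. Skeletons and caps

Blowing up a point of a vertical $(-1)$-curve $L$ and adding $L$ to the boundary is inverse to an elementary vertical swap. This holds provided $L$ meets the boundary normally, in curves of self-intersection at most $-2$, as will always be the case.

Such a blowup is *inner* if its center lies on the previous boundary, and *outer* otherwise. Suppose $X$ is obtained from some model by these blowups. Over each vertical $(-1)$-curve of the model, perform only the blowups which precede the first outer one. We call the result the *skeleton*.

The remaining blowups over a $(-1)$-curve $B$ of the skeleton, if there are any, form a *cap*. A cap turns $B$ into a $(-b)$-curve of $D$, attaches a branch $T$ to it, and creates a part $Q$ of $D$ which is not connected to $B$. Both $T$ and $Q$ may be empty.

**Lemma 2.3** (Caps). *If $T$ is a twig or is empty, then one of the following holds:*

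- **(α)** $Q=[b-1,T]^*$;
- **(β)** *$T=[P,b',R]$ and $Q=\mathrm A_{b'-2}$, where $R=[b-1,P]^*\ne\emptyset$.*

*In case (α) the outer blowups come first. Their number $\ell$ is 1 if $b\ge3$ or $T=\emptyset$. If $b=2$, then $T=[(2)_{\ell-1}]$ or $T=[(2)_{\ell-2},a,\dots]$ with $a\ge3$.*

*In case (β), if $d(T)\le6$, then $P=\emptyset$ and $b\ge3$.*

*Proof.* Take the longest initial part of the sequence after which $B$ and the exceptional curves form a chain $[b,P,1,R]$. Applied to a $0$-curve instead of $B$, the same blowups would give the fiber $[b-1,P,1,R]$. So $R=[b-1,P]^*$.

If the sequence ends here, we get (α). After one inner blowup the $(-1)$-curve is not an end of the chain, so all later blowups are inner. The description of $\ell$ follows.

Otherwise $R\ne\emptyset$, and the next blowup is an outer one on the $(-1)$-curve $L$ of the chain. Since $T$ is a twig, none of the later exceptional curves is a neighbor of $L$ in $D$. So all remaining centers lie on $L$, and we get (β).

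Suppose that $d(T)\le 6$ and $P\neq\emptyset$ in (β). Then $T$ is a $(-2)$-chain, so the contractible chain $[P,1,R]$ contains $[2,1,2]$, which is impossible. Finally, $[b-1]^*\ne\emptyset$ means that $b\ge3$. ∎

**Lemma 2.4** (Parameters of a cap). *Suppose the skeleton is toric near $B$, with $B$ a toric divisor whose two nodes are the fixed points. Let $z,w$ be a basis of monomials of orders $0,1$ along $B$. Fix any monomials $M_i$ of order $i$.*

*Caps of a given shape (α) correspond bijectively to equations*
$$z=c_0+c_1M_1+\dots+c_{\ell-1}M_{\ell-1},\qquad c_0\in\Bbbk^*,\quad c_i\in\Bbbk,$$
*read modulo terms of order at least $\ell$. Caps of a given shape (β) with $P=\emptyset$ correspond to pairs $(c_0,c')\in(\Bbbk^*)^2$. The subtorus fixing $z$ scales each $c_i$, $i\geq1$, and $c'$ by a nontrivial character.*

*Proof.* Only the outer centers have to be chosen. In case (α) they amount to a smooth germ transversal to $B$, taken modulo $w^\ell$. Such a germ has a unique equation $z=\sum_{i<\ell}c_iw^i$. Since $M_i/w^i$ is a power of $z$, replacing $w^i$ by $M_i$ changes the coefficients by an invertible triangular substitution.

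In case (β) the two outer centers are given by $z=c_0$ and $w/(z-c_0)^{b-1}=c'$. ∎

### 2.5. Lattice types

**Lemma 2.5.** *An isomorphism $\varphi\colon\operatorname{Pic}X\to\operatorname{Pic}X'$ of lattice types preserves the classes of negative curves and of fibers of $\mathbb P^1$-fibrations.*

*Proof.* The nef class $A=-K-\Delta$ is mapped to its counterpart on $X'$, and $A\cdot K=-A^2<0$. A curve $C\not\subseteq D$ has $K\cdot C\le-1\le C^2$, so $\chi(\varphi C)\ge1$. Since $A\cdot(K-C)<0$, we have $h^2(\varphi C)=0$. Thus $\varphi C$ is effective.

By symmetry, $\varphi$ identifies the effective classes. It therefore identifies the negative curves, which are the indecomposable effective classes of negative square. So a degenerate fiber goes to a tree with the same weighted graph, which contracts to a $0$-curve and hence is a fiber. If there is no degenerate fiber, then $X\cong X'\cong\mathbb F_m$. ∎

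Thus all surfaces of a lattice type $\Lambda$ are built by the same pattern of blowups. Conversely, suppose $D$ consists of lc graphs. Then every surface built by this pattern contracts to a surface of rank one, which is del Pezzo because $(K+\Delta)\cdot F<0$, and which has lattice type $\Lambda$.

So surfaces *equipped with* an identification with $\Lambda$ correspond to choices of ordered centers, modulo automorphisms of the initial surface with its horizontal curves. The set $\mathcal P(\Lambda)$ is the quotient of this set of orbits by the finite group $\operatorname{Aut}\Lambda$. Each stabilizer has finite index in $\operatorname{Aut}X$, so orbits of different dimensions give non-isomorphic surfaces. To prove Theorem A(2), it therefore suffices to describe these orbits.

## 3. Del Pezzo surfaces of height one

Let $D_{\rm hor}=H$ be a section of genus $g$ with $H^2=-m$. Let $\nu$ be the number of degenerate fibers.

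### 3.1. Swaps and singularity types

**Lemma 3.1.** *The pair $(X,D)$ swaps vertically to the first model of Table 1. If $\bar X$ is log canonical, it is an elliptic cone or its singularity type is in row 0 of Table 2.*

*Proof.* By Lemma 2.1(d), each degenerate fiber has one $(-1)$-curve, and we may assume that $H$ meets its component $E_0$. Lemma 2.2 gives a swap after which all these fibers are $[2,1,2]$.

Put $\Gamma=2H+\sum E_0$, summing over the degenerate fibers. Then $(K+\Gamma)\cdot E_0=0$, $(K+\Gamma)\cdot H=2g-2+\nu-m$ and $\Gamma\cdot F=2$. Lemma 2.1(a) gives
$$m>2g-2+\nu.\tag{2}$$
Contract all vertical curves disjoint from $H$. The resulting ruled surface is $\mathbb P(\mathcal O\oplus\mathcal L^{-1})$ with $\deg\mathcal L=m$, because $H^1(\mathcal L)=0$ by (2).

Let $\bar X$ be log canonical. If $g>0$, then $H$ is an elliptic curve without neighbors, so $\nu=0$ and $\bar X$ is an elliptic cone. If $g=0$, the fibers of the skeleton are $[U,1,U^*]$ by (1), and (L0) shows that Lemma 2.3 applies to every cap. This gives row 0. ∎

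For the rest of this section, $\bar X$ is log canonical and $g=0$. We use the notation of row 0.

**Lemma 3.2.** *Suppose $V_1=[U,b_T,U^*]$ with $T\ne\emptyset$. Then either $U=T=[2]$, or $\nu\le2$ and one of the following holds, where $V_2=\emptyset$ if $\nu=1$.*

(i) *$T=[2]$, $m=2$, and either $U=[3]$ and $\nu=1$, or $U=[2,2]$ and $V_2=\mathrm A_j$ with $j\le2$.*

(ii) *$U=[2]$, and the twig $[2,m,V_2]$ is $\mathrm A_2$ with $d(T)\le6$, or $\mathrm A_3$ with $d(T)\le4$, or one of $[2,3]$, $\mathrm A_4$, $\mathrm A_5$ with $d(T)=3$.*

*Proof.* Unless $U=T=[2]$, rule (L1) gives a fork with twigs $U^*$, $T$ and $[U^\top,m,V_2]$. The last of these has determinant greater than $d(U)=d(U^*)$. Compare with the triples in (L1). ∎

### 3.2. Computation of moduli

**Lemma 3.3.** *Theorem A(2) holds in height one.*

*Proof.* Order the degenerate fibers so that the capped ones come first, and let $o$ be the number of caps. A capped branch has at least three vertices. So $\nu\le4$, with $o=0$ if $\nu=4$ and $o\le2$ if $\nu=3$.

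Contract $X$ to $\mathbb F_m$ as in Lemma 3.1. By (2) we have $\nu\le m+1$, so some section disjoint from $H$ passes through the $\nu$ base points. Choose affine coordinates $x,y$ so that $H=\{y=\infty\}$, this section is $\{y=0\}$, and the base points lie over the first $\nu$ of $x=\infty,0,1,\tau$. The automorphisms fixing the base points form the group
$$G=\{(x,y)\mapsto(\lambda x+r,\ \mu y+h(x))\},\qquad h=\textstyle\sum_{j<m}h_jx^j.$$
Here $h$ vanishes at the finite base points, $r=0$ if $\nu\ge2$, and $\lambda=1$ if $\nu\ge3$. The subgroup $G_u=\{\lambda=\mu=1\}$ is an affine space, so it fixes every parameter with values in $\Bbbk^*$.

Near the first two fibers, the skeleton is toric in the coordinates $x,y$. Along the $(-1)$-curve over $0$, the orders of $x,y$ are coprime integers $(d,q)$ with $0<q<d$. They depend only on $U$, and equal $(2,1)$, $(3,2)$, $(3,1)$ for $U=[2]$, $[2,2]$, $[3]$. Over $\infty$ the orders are $-(d,e)$, where $e=md-q$.

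By Lemma 2.4, a cap (α) over $\infty$ is an equation $y^d=c_0x^e+\cdots$. It is read modulo monomials of degree at most $de-\ell$, where $\deg x=d$ and $\deg y=e$. The group $G$ acts on it by substitution.

The monomials $z=y^d/x^e$ over $\infty$ and $z=y^{d'}/x^{q'}$ over $0$ are independent, since $e/d>1>q'/d'$. So the torus of $G$ normalizes $c_0=1$ for all caps if $\nu\le2$, and for the first cap if $\nu=3$.

**Case 1: $o=0$.** The surface is unique if $\nu\le3$. If $\nu=4$, there is one modulus, $\tau$.

**Case 2: $o=1$ and $\nu\le2$.** The subtorus fixing $z$ remains available. So the surface is unique if the cap is of kind (β), or of kind (α) with $\ell=1$. Otherwise $b=2$ and $T\ne\emptyset$, and Lemma 3.2 applies.

*Suppose $\ell=2$.* The equation is $y^d+c_1M=x^e$ with $\deg M=de-1$. The group $G_u$ changes $x$ by a term whose degree is lower by $d\ge2$. It changes $y$ by terms whose degree is lower by at least $d-q$. So $c_1$ is invariant if $U=[3]$. If $U=[2]$ or $[2,2]$, take $M=x^{m-1}y^{d-1}$. Then
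$$c_1\mapsto c_1+d\,h_{m-1},\tag{3}$$
with $h_{m-1}$ arbitrary. Hence there are two orbits if $U=[3]$ or $p=d$, and one otherwise.

*Suppose $\ell\ge3$.* Then $U=[2]$ and $e=2m-1$. Lemma 3.2 and negative definiteness leave
$$(\nu,m,\ell)\in\{(1,2,3),\ (1,2,4),\ (1,2,5),\ (1,3,3),\ (2,2,3)\}.$$
The equation is
$$y^2+a_1x^{m-1}y+a_3x^{m-2}y=x^e+a_2x^{e-1}+a_4x^{e-2},$$
where only the $a_i$ with $i<\ell$ are recorded. Put $s=h_{m-1}$ and $t=h_{m-2}$. Substitution gives the familiar formulas [Si, III.1]:
$$\begin{aligned}
a_1'&=a_1+2s, & a_3'&=a_3+ra_1+2t,\\
a_2'&=a_2-sa_1-s^2+er,\qquad & a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st.
\end{aligned}$$
The two on the right are stated, and needed, only for $(\nu,m)=(1,2)$.

Let $p\ne2$. Use $s,t$ to make $a_1=a_3=0$.

- If $\nu=1$ and $p\ne e$, then $r$ removes $a_2$. There is one orbit if $\ell\le4$. If $\ell=5$ there are two, according to whether $a_4$ vanishes.
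- Otherwise $a_2$ is invariant, and there are two orbits if $\ell\le4$. If $\ell=5$, then $p=3$. Now $r$ removes $a_4$ if $a_2\ne0$, while $a_4$ is invariant if $a_2=0$. This gives three orbits.

Let $p=2$. Then $a_1$ is invariant.

- If $\ell=3$, then $s$ removes $a_2$, and there are two orbits.
- Let $\ell\ge4$. If $a_1\ne0$, then $r,s,t$ successively remove $a_3,a_2,a_4$. If $a_1=0$, then $a_3$ is invariant, and we remove $a_2,a_4$ by solving $r=a_2+s^2$ and $r^2+sa_3=a_4$. This gives three orbits.

In each case an orbit is specified by its first nonvanishing invariant, if there is one. So distinct orbits have distinct dimensions, and we obtain Table 4.

**Case 3: $(\nu,o)=(3,2)$.** By (L2) the type is $\langle m;[2],\mathrm A_3,\mathrm A_3\rangle+\mathrm A_1$. Only a finite subgroup of the torus remains, and the second $c_0$ is the only modulus.

**Case 4: $(\nu,o)=(2,2)$ or $(3,1)$.** Again only a finite subgroup of the torus remains. By Lemma 3.2, a cap of kind (β) occurs only in $\langle3;[2],\mathrm A_2,\mathrm A_5\rangle$, and there $c'$ is the only modulus.

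Any other cap with a parameter besides $c_0$ has $b=2$, $U=[2]$ and $T\in\{[2],[3]\}$, so $\ell=2$. As in (3), its coefficient $c_1$ is shifted by $2h_{m-1}$ over $\infty$, and by $2h_1$ over $0$.

If $\nu=3$, or if there are two such caps, then $H$ lies in a bench whose other weights are all 2, so $m\ge3$. Hence the relevant coefficients of $h$ can always be chosen freely. The surface is therefore unique if $p\ne2$. If $p=2$, each such cap gives one modulus. ∎

## 4. Del Pezzo surfaces of height two

Now $\bar X$ has height 2, so $X$ is rational by Lemma 2.1(c).

### 4.1. Case of two sections

Assume that $D_{\rm hor}=H_1+H_2$ consists of sections $H_1=[n]$ and $H_2=[m]$. By Lemma 2.1(d), one fiber $F_0$ has two $(-1)$-curves, and the other degenerate fibers have one each. Call one of the latter *pinched* if $H_1,H_2$ meet the same component of it, and *ordinary* otherwise. Let $c$ be the number of ordinary fibers. Lemma 2.1(a),(e) gives:

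$(*)$ *$H_1$ and $H_2$ do not both have four or more neighbors. If they are connected in $D$, they are not both branching.*

So $c\le3$. Since $D$ is a forest, the number of pinched fibers plus $H_1\cdot H_2$ is at most 1. If it equals 1, then $c\le1$ by $(*)$.

**Lemma 4.1** (Swaps). *For a suitable fibration, $(X,D)$ swaps vertically to one of the five models with two sections in Table 1.*

*Proof.* Contract $(-1)$-curves in $F_0$ which are disjoint from $H_1+H_2$, as long as possible. Suppose the result is a smooth fiber. Then the contracted curves and the components of $D$ outside $F_0$ form a negative definite divisor with $\#D+1=\rho(X)$ components, which is impossible.

So the result is a degenerate fiber $\sum\mu_iC_i$, all of whose $(-1)$-curves meet a section. Adjunction gives $\sum\mu_i(2+C_i^2)=2$. Hence the fiber has two $(-1)$-curves, both of multiplicity 1, and its other components are $(-2)$-curves. It is thus a chain $[1,(2)_s,1]$ running from $H_1$ to $H_2$.

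Reduce the other degenerate fibers to $[2,1,2]$. Contracting all remaining vertical curves disjoint from $H_1$ would raise $H_2^2$ by $s+1+c$ and give a ruled surface, on which $(H_1-H_2)^2=0$. Hence
$$s=n+m-1-c+2H_1\cdot H_2.\tag{4}$$

If $s=0$, then $c=3$, so by $(*)$ the node of $[1,1]$ is not blown up. Lemma 2.2 now shows that our reductions form a vertical swap. Since $s\ge n+m-4$, we can continue swapping at the two ends of $F_0$ until $n=m=2$. Call the result $(Y,D_Y)$. If $c\ge1$, it is one of the five models, by (4).

Suppose $c=0$. On $Y$ write $F_0=L_1+G_1+G_2+G_3+\cdots$, starting from $H_1$. Then $H_1+2L_1+G_1$ is a fiber of a new fibration, for which the old vertical $(-1)$-curves of $Y$ stay vertical. Pull this fibration back to $X$.

The horizontal components of $D$ are now $G_2$ and the neighbor of $H_1$ in $D_Y$. The latter must exist, because the height is 2. These two sections are disjoint and have no common neighbor in $D$, since the neighbors of $G_2$ are $G_1$ and $G_3$. So the new fibration has no pinched fiber. It has $c\ge1$, for otherwise the same construction would give height 1. ∎

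**Lemma 4.2** (Singularity types). *If $\bar X$ is log canonical, its singularity type is in rows 1–9 of Table 2.*

*Proof.* By (L0), Lemma 2.3 applies to all caps.

*Model $3\mathrm A_2$.* The boundary and the three vertical $(-1)$-curves form a cycle made of three chains $[2,1,2]$. By (1), in the skeleton this cycle is
$$(T_1,1,T_1^*,T_2,1,T_2^*,T_3,1,T_3^*).$$
There are at most two caps, since $D$ is a forest. By (L1), at most one of them has $T\ne\emptyset$. This gives rows 1–3.

For the other models, (1) shows that the ordinary fibers of the skeleton are $[T_j,1,T_j^*]$. Applied at both ends of $[1,(2)_s,1]$ with $s\ge1$, it gives
$$F_0=[U_1,1,M,1,U_2^\top],\qquad M=[U_2^\top,s+1,U_1]^*,$$
where $M$ has at least $s$ vertices.

*Model $2\mathrm D_4$.* Both sections are branching. By $(*)$, no ordinary fiber is capped and, say, $H_2$ meets a $(-1)$-curve of $F_0$. A fourth branch at $H_1$ can only be $[2]$, and then $n\ge3$, so $s\ge1$. Thus there are no caps, and we get row 9.

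*Model $\mathrm A_1+2\mathrm A_3$, with no capped ordinary fiber.* Capping both $(-1)$-curves of $F_0$ contradicts $(*)$. We get rows 4 and 5.

*Remaining cases.* The sections are connected in $D$ outside $F_0$: through a capped ordinary fiber, through a pinched fiber, or directly. One ordinary fiber is left, and it has no cap since $D$ is a forest. By (4), $s$ equals $n+m-3$, $n+m-2$ or $n+m$, respectively.

Suppose $F_0$ has a cap, say on the side of $H_1$. Then the branches at $H_1$ have at least $(1,5,s+1)$, $(1,3,s+1)$ or $(1,2,s+1)$ vertices, respectively. Rule (L2) forces both $n=m=2$ and $n\ge3$, a contradiction. So $F_0$ has no cap, and by $(*)$ we may assume $U_2=\emptyset$.

A pinched fiber of the skeleton is $[l,P,1,[l,P]^*]$, where the $(-l)$-curve meets both sections. If it were capped, the three branches at this curve would have at least two vertices each. Rule (L2) would give $P=\emptyset$, $[l]^*=[2]$ and $l\ge3$, which is impossible. We get rows 6–8. ∎

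**Lemma 4.3** (Moduli). *In row 2 with $b=2$ and $T\ne\emptyset$, we have $\#\mathcal P(\Lambda)=2$. Row 9 has one modulus. In all other cases of rows 1–9, $\#\mathcal P(\Lambda)=1$.*

*Proof.* In rows 1–6 and 9, the skeleton is obtained by blowing up nodes from a ruled surface with two disjoint sections and $c+1$ marked fibers. This configuration is unique if $c\le2$, and has one modulus if $c=3$. Its automorphism group is $\mathbb G_m^2$ if $c=1$, and the fiberwise $\mathbb G_m$ if $c\geq 2$. This settles rows 1, 4 and 9.

In rows 2 and 3, the $(-1)$-curves of the skeleton correspond to the three rays of a complete fan. So their monomials $z$ are pairwise independent, and the torus normalizes every $c_0$.

In row 2 a one-dimensional torus remains, which normalizes $c'$ for a cap of kind (β). If $b=2$ and $T\ne\emptyset$, then $T$ has one vertex by (L2), so $\ell=2$. The two orbits are $c_1\ne0$ and $c_1=0$. All other caps (α) have $\ell=1$.

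In rows 3, 5 and 6, a cap with $T\ne\emptyset$ has $T=[2]$ and $b\ge3$. In rows 3 and 6 this is (L2). In row 5 we have a bench, so $T=M=[2]$, which gives $s=1$, $n=2$ and hence $b\ge3$. Thus $c_0$ is the only parameter of each cap in these rows, and the torus normalizes it.

In row 7, start from two disjoint sections and three marked fibers. The only center which is not a node lies on one of these fibers, and $\mathbb G_m$ moves it transitively. The same description applies in row 8 after blowing up $H_1\cap H_2$. ∎

### 4.2. Case of a 2-section

Assume that there is no fibration as in Section 4.1, and that $D_{\rm hor}=H=[m]$ is a 2-section. By Lemma 2.1(a),(e):

$(**)$ *$H$ has coefficient less than 1 in $\Delta$, has at most three neighbors, and lies on no path joining two branching components of $D$.*

Every degenerate fiber has one $(-1)$-curve. Since $D$ is an snc forest, Lemma 2.2 leaves two possibilities. The fiber is *split* if $H$ meets $E_0$ and $E_1$. It is *ramified of index $k$* if $H$ meets a curve $E_k$ of multiplicity 2. In the latter case it swaps to the fiber $\Phi_k=E_0+\dots+E_k$, in which $E_k$ is a $(-1)$-curve and the other components are $(-2)$-curves.

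Let $\epsilon$ be the number of split fibers; $\epsilon\le1$ by $(**)$. Let $k_1,\dots,k_\nu$ be the indices of the ramified ones.

**Lemma 4.4** (Swaps). *We have $m=\epsilon+\sum k_j-4$, and one of the following holds.*

(a) *$(\epsilon,\nu)=(1,1)$, the split fiber is not $[2,1,2]$, and $(X,D)$ swaps vertically to the model $\mathrm A_3+\mathrm D_5$.*

(b) *$(\epsilon,\nu)=(1,2)$, $p\ne2$, and $(X,D)$ swaps vertically to the model $2\mathrm A_1+2\mathrm A_3$.*

(c) *$\epsilon=0$, $\nu\ge3$, $p=2$, and $(X,D)$ swaps vertically to the model $2\nu \mathrm A_1+[2\nu-4]$.*

*Proof.* Contract each fiber onto its component $E_0$. The curve $H$ stays smooth, and $H^2$ grows by $\epsilon+\sum k_j$. On $\mathbb F_a$, a smooth rational 2-section has square 4, and its intersection number with the minimal section is $1-a$. This gives the formula for $m$, so $\nu\geq 1$, and it shows that $a\le1$.

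Interchanging $E_0$ and $E_1$ in one fiber is an elementary transformation, so we may take $a=1$. Then $X$ maps onto $\mathbb P^2$. The curve $H$ becomes a conic, and the fibers become lines through a point off this conic.

Suppose $\epsilon=0$ and $\nu\le2$. Contract within the fibers until $\sum k_j=4$, keeping $k_j\ge2$. Then $H$ is a $0$-curve which meets the degenerate fibers only in the curves $E_{k_j}$. So $|H|$ induces a fibration for which $D_{\rm hor}$ consists of at most two sections. This contradicts our assumptions.

Suppose $(\epsilon,\nu)=(1,1)$ and the split fiber is $[2,1,2]$. Take the pencil of conics tangent to the two lines at their base points. Among the components of $D$, only $H$ and the curve $E_2$ of the ramified fiber are horizontal for it. Both are sections, so we again have a contradiction.

A separable double cover $\mathbb P^1\to\mathbb P^1$ has at most two ramification points, and at most one if $p=2$. An inseparable one has no split fiber. This leaves the three listed cases. In each of them, contracting curves $E_k$ gives a swap which lowers the indices to $(5)$, $(2,3)$ and $(2,\dots,2)$, respectively. ∎

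**Lemma 4.5** (Singularity types and moduli). *In cases (a) and (b), $\bar X$ is log terminal, its singularity type is in row 10 of Table 2, and $\#\mathcal P(\Lambda)=1$.*

*In case (c), assume that $\bar X$ is log canonical. Then its singularity type is in row 11, the number $o$ of caps is at most 1, and $\mathcal P(\Lambda)$ has $\nu-3+o$ moduli. If this number is zero, then $\#\mathcal P(\Lambda)=1$.*

*Proof.* A split fiber has no cap, because $D$ is a forest. So it is a chain $[U,1,U^*]$.

By (1), the skeleton of a ramified fiber is one of the following:

- $[2,1,2]$, with $k=2$;
- $\mathrm D([P,1,[k-1,P]^*])$, with $k\ge3$, where $H$ meets the first curve;
- $[2,l,P,1,[2,l,P]^*]$, with $k=2$, where $H$ meets the second curve.

Without caps, these give R1–R3 in Table 3. A cap makes $E_2$ a branching vertex connected to $H$.

In cases (a) and (b), $H$ has two neighbors in the split fiber. By $(**)$ there are no caps, and $H$ lies in a chain or is the center of a tree with three twigs. Its coefficient is less than 1, so this singularity is log terminal. The other connected components of $D$ are chains or of the form $\mathrm D(W)$, so they are log terminal too. We get row 10.

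In case (c), $(**)$ gives $o\le1$. Suppose a cap has $T\ne\emptyset$. Then the connected component containing $H$ is a bench.

- For the first skeleton, this forces $T=[2]$ and $b\ge3$.
- For the second, it forces $H=[2]$, although $m\ge3+2+2-4=3$.
- For the third, it forces $[2,l,P]^*=[2]$, which is false.

So capped fibers are as in R4–R6, each cap has exactly one outer center, and we get row 11.

It remains to count. The plane model is determined by the curve $H\cong\mathbb P^1$, the pencil of degree 2 cut on it by the fibers, and its ordered points of intersection with the degenerate fibers. These data determine the skeleton.

In cases (a) and (b), the pencil is spanned by divisors $u+u'$ and $2u_1$, where $u,u',u_1$ are three distinct marked points. It determines the second ramification point, if there is one. So the configuration is unique.

In case (c), the pencil is $\{2u:u\in H\}$. The $\nu$ marked points give $\nu-3$ moduli and leave no automorphisms. The outer center of a cap adds one more. ∎

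**Proof of Theorem A.** The swaps in (1) are given by Lemmas 3.1, 4.1 and 4.4. The models are vertically primitive, since each vertical $(-1)$-curve meets either at least two $(-2)$-curves or no vertical one. Those with $F\cdot D_Y=2$ contract to log terminal surfaces of rank one. These have $\Delta\cdot F<2$, so they are del Pezzo.

Part (3) follows from the same lemmas together with Lemmas 4.2 and 4.5. For (2), rationality of the singularities implies that of $X$, by Lemma 2.1(c). Now apply Section 2.5 and Lemmas 3.3, 4.3 and 4.5. ∎

## 5. Comparison with the original classification

**Example 5.1** (The singularity type does not determine the surface). Take the smooth toric surface with rays
$$(1,0),\ (0,1),\ (-1,2),\ (-1,1),\ (0,-1),\ (1,-4),\ (1,-3),\ (1,-2),\ (1,-1).$$
Its boundary is the cycle $(1,2,1\mid1,3,1\mid2,2,2)$, which we have divided into three palindromic arcs.

Fix $j\ge2$. At each of the three junctions $a\mid b$, perform $j$ toric blowups to obtain $a+1,(2)_{j-1},1,b+j$. We may do this while reading the cycle in either direction. The two results have boundary cycles
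$$(A,1,B,1,C,1)\qquad\text{and}\qquad(A,1,C,1,B,1),$$
where
$$A=[j+1,(2)_{j+1}],\qquad B=[j+1,3,(2)_j],\qquad C=[j+2,2,3,(2)_{j-1}].$$

Contracting $A$, $B$ and $C$ gives two toric del Pezzo surfaces of rank one with the same singularity type. For $j=2$ this type is $[3,2,2,2]+[3,3,2,2]+[4,2,3,2]$. The opposite rays $(0,\pm1)$ show that both surfaces have height at most 2.

All negative curves on a toric surface lie in its boundary, so an isomorphism would identify the two cycles. But the $(-j-1)$-curve of $A$ is joined by a $(-1)$-curve to $C$ in the first cycle, and to $B$ in the second. So the surfaces are not isomorphic. No exception listed in [PP, Theorem A(2)] consists of three chains.

A non-isomorphic pair with the same singularity type is known in height 3, see [PP3, Theorem A].

**Example 5.2** (A missing type). In row 7 take $n=m=l=2$, $T_1=U_1=[2]$ and $P=\emptyset$. This surface is obtained from the model $\mathrm A_1+\mathrm A_2+\mathrm A_5$ by one inner blowup, which turns the fiber $[1,2,2,1]$ into $[2,1,3,2,1]$. It is a log terminal del Pezzo surface of rank one, height at most 2, and type $\mathrm D_6+[3,2]+\mathrm A_1$. This type is absent from the lists in [PP, Theorem A(3)], and [PP, §7] assigns it height 3.

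## 6. Tables

**Table 1. Vertically primitive models.** Horizontal curves are $(-2)$-curves, except in the first and last rows. Fibers written as chains meet the horizontal curves in their tips. The fibers $\Phi_k$ are defined in Section 4.2. The surfaces in the last row are due to Keel and McKernan [KM, §9].

| Type of $D_Y$ | Horizontal part | Degenerate fibers |
|---|---|---|
| height one | section of genus $g$ and square $-m$, with $m>2g-2+\nu$ | $\nu\times[2,1,2]$ |
| $3\mathrm A_2$ | two disjoint sections | $[1,2,2,1]$, $[2,1,2]$ |
| $\mathrm A_1+2\mathrm A_3$ | two disjoint sections | $[1,2,1]$, $2\times[2,1,2]$ |
| $2\mathrm D_4$ | two disjoint sections | $[1,1]$, $3\times[2,1,2]$ |
| $\mathrm A_1+\mathrm A_2+\mathrm A_5$ | two disjoint sections | $[1,2,2,1]$, $[2,1,2]$, pinched $[2,1,2]$ |
| $2\mathrm A_4$ | two sections meeting once | $[1,(2)_4,1]$, $[2,1,2]$ |
| $\mathrm A_3+\mathrm D_5$ | 2-section | split $[2,1,2]$, $\Phi_5$ |
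| $2\mathrm A_1+2\mathrm A_3$, $p\ne2$ | 2-section | split $[2,1,2]$, $\Phi_2$, $\Phi_3$ |
| $2\nu \mathrm A_1+[2\nu-4]$, $p=2$ | 2-section $[2\nu-4]$ | $\nu\times\Phi_2$, $\nu\ge3$ |

**Table 2. Rational log canonical singularity types.** The conventions for Tables 2 and 3 are as follows.

- The integers $n,m,l,b,b'$ are at least 2.
- The chains $U,T_j$ are admissible and nonempty. The chains $U_1,U_2,P$ are admissible and may be empty.
- The triple $(b,T,Q)$ is as in Lemma 2.3.
- $M=[U_2^\top,s+1,U_1]^*$, where $U_2=\emptyset$ in rows 6–9.
- Every connected component must be an lc graph, and $\Delta\cdot F<2$. Both conditions are read off from Section 2.2.

| Row | Singularity type | Data |
|---|---|---|
| 0 | $\langle m;V_1,\dots,V_\nu\rangle+\sum N_j$ | $\nu\le4$; each $(V_j,N_j)$ has the form $(U,U^*)$ or $([U,b_T,U^*],Q)$ |
| 1 | $[T_3^*,T_1]+[T_1^*,T_2]+[T_2^*,T_3]$ | |
| 2 | $[T_3^*,T_1,b_T,T_1^*,T_2]+[T_2^*,T_3]+Q$ | |
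| 3 | $[T_3^*,T_1,b_T,T_1^*,T_2,b',T_2^*,T_3]+Q+\mathrm A_{b'-2}$ | |
| 4 | $\langle n;T_1,T_2,U_1\rangle+\langle m;T_1^\vee,T_2^\vee,U_2\rangle+M$ | $s=n+m-3$ |
| 5 | $\langle n;T_1,T_2,[U_1,b_T,M]\rangle+\langle m;T_1^\vee,T_2^\vee,U_2\rangle+Q$ | $s=n+m-3$ |
| 6 | $\langle n;T_1,U_1,[T_2,b_T,T_2^*,m,T_1^\vee]\rangle+M+Q$ | $s=n+m-3$ |
| 7 | $\langle n;T_1,U_1,[l_P,m,T_1^\vee]\rangle+M+[l,P]^*$ | $s=n+m-2$ |
| 8 | $\langle n;T_1,U_1,[m,T_1^\vee]\rangle+M$ | $s=n+m$ |
| 9 | $\langle n;T_1,T_2,T_3,U_1\rangle+\langle m;T_1^\vee,T_2^\vee,T_3^\vee\rangle+M$ | $s=n+m-4$ |
| 10 | $\langle m;U,U^\vee,V_1,\dots,V_\nu\rangle+\sum N_j$ | $m=\sum k_j-3$; $(k_j,V_j,N_j)$ in R1–R3; either $\nu=1$, $U\ne[2]$, or $\nu=2$, $p\ne2$ |
| 11 | $\langle m;V_1,\dots,V_\nu\rangle+\sum N_j$ | $m=\sum k_j-4$; $(k_j,V_j,N_j)$ in R1–R6; $\nu\ge3$, $p=2$ |

**Table 3. Ramified fibers.**

| | Index $k$ | Branch $V$ at $H$ | Remaining part $N$ |
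|---|---|---|---|
| R1 | $2$ | $\emptyset$ | $2\mathrm A_1$ |
| R2 | $\ge3$ | $P$ | $\mathrm D([k-1,P]^*)$ |
| R3 | $2$ | $[l_{[2]},P]$ | $[2,l,P]^*$ |
| R4 | $2$ | $\langle b;[2],[2],T\rangle$, with $T=\emptyset$ or $[2]$ | $[b-1,T]^*$ |
| R5 | $\ge3$ | $\mathrm D([P,b,[k-1,P]^*])$ | $\mathrm A_{b-2}$ |
| R6 | $2$ | $[l_{[2]},P,b,[2,l,P]^*]$ | $\mathrm A_{b-2}$ |

**Table 4. Finite exceptions to uniqueness in row 0.** The singularity type is
$$\langle2;U^*,T,[U^\top,m,V]\rangle+[1,T]^*+V^*,$$
where $V$ is admissible and may be empty. In characteristics which are not mentioned, the surface is unique.

| $U$ | $T$ | $m$, $V$ | $\#\mathcal P(\Lambda)$ |
|---|---|---|---|
| $[3]$ | $[2]$ | $m=2$, $V=\emptyset$ | 2 for all $p$ |
| $[2,2]$ | $[2]$ | $m=2$, $V=\mathrm A_j$, $j\le 2$ | 2 if $p=3$ |
| $[2]$ | $[2]$, or first entry $\ge3$ | any | 2 if $p=2$ |
| $[2]$ | $[2,2]$ | $m=2$, $V=[2]$ or $[2,2]$ | 2 for all $p$ |
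| $[2]$ | $[2,2]$ | $m=3$, $V=\emptyset$ | 2 if $p=2,5$ |
| $[2]$ | $[2,2]$ or $[2,3]$ | $m=2$, $V=\emptyset$ | 2 if $p=2,3$ |
| $[2]$ | $[2,2,2]$ | $m=2$, $V=\emptyset$ | 2 if $p=3$; 3 if $p=2$ |
| $[2]$ | $[2,2,2,2]$ | $m=2$, $V=\emptyset$ | 3 if $p=2,3$; otherwise 2 |

**Table 5. The remaining exceptions to uniqueness.**

| Row | Condition | $\mathcal P(\Lambda)$ |
|---|---|---|
| 0 | $\nu=4$: type $\langle m;[2],[2],[2],[2]\rangle+4\mathrm A_1$ | 1 modulus |
| 0 | $\nu=3$, two caps: type $\langle m;[2],\mathrm A_3,\mathrm A_3\rangle+\mathrm A_1$ | 1 modulus |
| 0 | two caps, one of kind (β): type $\langle3;[2],\mathrm A_2,\mathrm A_5\rangle$ | 1 modulus |
| 0 | $p=2$; $V_1=[2,2_T,2]$ with $T=[2]$ or $[3]$; and $V_2$ is capped or $\nu=3$ | 2 moduli if $V_1=V_2$; otherwise 1 |
| 2 | $b=2$, $T\ne\emptyset$ | 2 surfaces |
| 9 | always | 1 modulus |
| 11 | only R1–R3 occur, $\nu\ge4$ | $\nu-3$ moduli |
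| 11 | one of R4–R6 occurs | $\nu-2$ moduli |

## References

[Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962), 485–496; *On isolated rational singularities of surfaces*, ibid. 88 (1966), 129–136.

[De] U. Derenthal, *Singular del Pezzo surfaces whose universal torsors are hypersurfaces*, arXiv:math/0604194.

[Fr] R. Friedman, *On the ample cone of a rational surface with an anticanonical cycle*, arXiv:1207.7012.

[Fu] T. Fujita, *On the topology of non-complete algebraic surfaces*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503–566.

[KM] S. Keel and J. McKernan, *Rational curves on quasi-projective surfaces*, Mem. Amer. Math. Soc. 140 (1999), no. 669.

[KN] T. Kawakami and M. Nagaoka, *Classification of Du Val del Pezzo surfaces of Picard rank one in characteristic two and three*, arXiv:2012.09405.

[Ko] J. Kollár, *Singularities of the minimal model program*, Cambridge Tracts in Mathematics 200, 2013.

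[La] J. Lacini, *On rank one log del Pezzo surfaces in characteristic different from two and three*, arXiv:2005.14544.

[Mo] P. Mondal, *Analytic compactifications of $\mathbb C^2$ part II – one irreducible curve at infinity*, arXiv:1307.5577.

[PP] K. Palka and T. Pełka, *Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries*, arXiv:2412.21174.

[PP3] K. Palka and T. Pełka, *Classification of del Pezzo surfaces of rank one. III. Height 3*, arXiv:2508.13609.

[Si] J. H. Silverman, *The arithmetic of elliptic curves*, Graduate Texts in Mathematics 106, Springer.
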